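\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\KG}{\text{\rm KG}}
\newcommand{\Map}{\text{\rm Map}}
\newcommand{\Ind}{\text{\rm Ind}\,}
\newcommand{\Sq}{\text{\rm Sq}^1}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\dz}{{\mathbb Z}}
\newcommand{\dr}{{\mathbb R}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\zz}{{{\mathbb Z}_2}}
\newcommand{\ra}{\rightarrow}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Complexes of homomorphisms from Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $T$ is a test graph if $\chi(G)\geq\chi(T)+r$ whenever
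$\thom(T,G)$ is $(r-1)$-connected. Babson and Kozlov used
Stiefel-Whitney classes to show that complete graphs have this property.
We extend their theorem from $K_N=\KG_{N,1}$ to the Kneser graphs
$\KG_{N,k}$, by means of characteristic classes of the full symmetric
group.

We prove that $\KG_{N,k}$ is a test graph if $k\leq2$, if its chromatic
number is at most~$5$, and under a more general condition on the binary
expansions of $k$ and $N-2k$. The condition holds for a positive
proportion of all $N$ when $k$ is fixed, and for more than a quarter of
all $k$ when the chromatic number is fixed. If $N\geq6k$, then the
inequality holds for every $r\geq8k^2$.

Some arithmetic condition is necessary: we show that infinitely many
Kneser graphs, among them $\KG_{30,12}$, are not test graphs. For this we
determine $\thom(T,K_n)$ in a stable range for every triangle-free
graph~$T$.
\end{abstract}

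\maketitle

\section{Introduction}

\subsection{Test graphs and Kneser graphs.} $\,$\vspace{5pt}

Graphs are finite, and have no loops unless we say so. The cells of the
complex $\thom(T,G)$ are the assignments $\eta$ of a non-empty set
$\eta(v)\subseteq V(G)$ to each vertex $v$ of $T$, such that
$\eta(v)\times\eta(w)\subseteq E(G)$ for adjacent $v$ and $w$. They are
ordered by inclusion.

\begin{df}
A graph $T$ is a {\bf (homotopy) test graph} if, for every graph $G$ and
every $r\geq0$ such that $\thom(T,G)$ is $(r-1)$-connected, we have
\begin{equation}\label{eq:test}
\chi(G)\geq\chi(T)+r.
\end{equation}
\end{df}

For $k\geq1$ and $N\geq2k$, the Kneser graph $\KG_{N,k}$ has the
$k$-subsets of $[N]$ as vertices, two of them being adjacent if they are
disjoint. Throughout the paper we write
\[d=N-2k.\]
By Lov\'asz' theorem \cite{Lo}, $\chi(\KG_{N,k})=d+2$. The symmetric
group $\cs_N$ acts on $\KG_{N,k}$, and so on $\thom(\KG_{N,k},G)$.

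\subsection{Historic background and results.} $\,$\vspace{5pt}

Lov\'asz proved in \cite{Lo} that $K_2$ is a test graph, and he later
asked whether every graph is one. Hoory and Linial \cite{HL} found a
counterexample. For complete graphs the answer is positive, by the
following theorem.

\begin{thm}\label{thm:BK}
{\rm (Babson-Kozlov, \cite{BK1}).} Let $\zz$ act on $K_N$ by a
transposition. If the first Stiefel-Whitney class satisfies
$\varpi_1^r(\thom(K_N,G))\neq0$, then $\chi(G)\geq N+r$. In particular,
$K_N$ is a test graph.
\end{thm}

Further test graphs are the odd cycles \cite{BK2}, the graphs of
chromatic number $2$ \cite{Ma}, and the spherical, toroidal and
generalized Mycielski graphs of \cite{DS}. The work closest to ours is
that of Schultz \cite{S1,S2}. Using the dihedral symmetry of Schrijver's
stable subgraph of $\KG_{N,k}$, he showed that this subgraph, and with it
$\KG_{N,k}$, is a test graph if $d\leq2$, or if $d=4$ and $k$ is even. As
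far as we know, these are the only Kneser graphs with $k\geq2$ for which
the question has been decided. They all have chromatic number at most~$6$.

Schultz also showed that the stable subgraph is not a test graph if
$d\notin\{0,1,2,4,8\}$ and $k$ is large \cite{S2}, or if
$d\equiv3\pmod4$ and $k\geq2$ \cite{S3}. The Kneser graphs themselves have
much more symmetry, and they turn out to behave differently.

\begin{df}\label{df:adm}
A pair of integers $(k,d)$, $k\geq1$, $d\geq0$, is {\bf basic} in each of
the following cases, where $q$ denotes a power of two:
\[
\text{\rm(a) } d\leq3;\qquad
\text{\rm(b) } d<q\text{ and }k\leq q\leq k+d/2;\qquad
\text{\rm(c) } k=d=q.
\]
A pair is {\bf admissible} if it is obtained from a basic pair by
finitely many moves
\[
(k,d)\mapsto(k+q,d)\ \text{ with }q>d,\qquad
(k,d)\mapsto(k,d+q)\ \text{ with }q\geq2k,
\]
where in each move $q\geq4$ is a power of two.
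\end{df}

In Section~\ref{s2} we define, for $T=\KG_{N,k}$ and $r\geq0$, an
$\cs_N$-module $M_r$ and a class $\omega_r\in H^r(\cs_N;M_r)$. For an
$\cs_N$-space $X$ its pullback is denoted by
$\omega_r(X)\in H^r_{\cs_N}(X;M_r)$.

\begin{thm}\label{thm:main}
Let $T=\KG_{N,k}$.
\begin{enumerate}
\item If $\omega_r(\thom(T,G))\neq0$, then $\chi(G)\geq\chi(T)+r$.
\item If $(k,d)$ is admissible, then $\omega_r\neq0$ for all $r\geq0$, and
$T$ is a test graph.
\end{enumerate}
\end{thm}

For $k=1$ part (1) contains Theorem~\ref{thm:BK}, see
Remark~\ref{rem:k1}. Part (2) covers all Kneser graphs mentioned above.
Here are some explicit cases of it.

\begin{crl}\label{crl:main}
$\KG_{N,k}$ is a test graph in each of the following cases:
\begin{enumerate}
\item $k\leq2$;
\item $\chi(\KG_{N,k})\leq5$;
\item $N$ is divisible by a power of two which is at least $2k$;
\item $(N\bmod2q)\leq d<q$ for some power of two $q$.
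\end{enumerate}
\end{crl}

For fixed $d$, case (4) applies to more than a quarter of the residues of
$k$ modulo the least power of two exceeding $d$. When $N$ is large
compared with $k$, only boundedly many values of $r$ can fail, whatever
the binary digits are.

\begin{thm}\label{thm:large}
Let $T=\KG_{N,k}$ with $N\geq6k$, and let $r\geq8k^2$. If $\thom(T,G)$ is
$(r-1)$-connected, then $\chi(G)\geq\chi(T)+r$.
\end{thm}

One would like to conclude that every Kneser graph is a test graph. This
is false.

\begin{thm}\label{thm:neg}
Let $q$ be a power of two, and assume that
\begin{equation}\label{eq:bad}
q/2+2\leq d<q\qquad\text{and}\qquad(N\bmod2q)\geq q+d.
\end{equation}
If $k>d$, then $T=\KG_{N,k}$ is not a test graph. More precisely, for
every sufficiently large power of two $L$ there is a graph $G$ such that
$\thom(T,G)$ is $(L-d)$-connected and $\chi(G)\leq L+2$.
\end{thm}

For example, let $d\in\{6,7\}$ and $k>d$. Then $\KG_{2k+d,k}$ is a test
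graph if $k\not\equiv3,4\pmod8$, and it is not one if $k\equiv4\pmod8$.
Our results fall short of a complete classification. The remaining cases
are discussed in Section~\ref{s6}.

\subsection{Plan of the paper.} $\,$\vspace{5pt}

In Section 2 we define the classes $\omega_r$ and prove
Theorem~\ref{thm:main}(1). The idea of bounding $\thom(T,G)$ through the
equivariant topology of $\thom(K_2,T)$ is due to Schultz \cite{S1,S2},
building on \v{Z}ivaljevi\'c \cite{Zi}. In their work the relevant part of
$\thom(K_2,T)$ is a sphere, whereas we need the whole complex.

Section 3 contains two tools: the index ideal, and a comparison of
$\thom(T,K_n)$ with a mapping space for triangle-free $T$.

In Section 4 we show that $\omega_r=0$ forces a polynomial of a special
shape into the index ideal, and we exclude such polynomials. This proves
Theorems~\ref{thm:main}(2) and~\ref{thm:large}.

In Section 5 we construct such polynomials by transfer, and derive
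Theorem~\ref{thm:neg}.

\section{Basic facts about the classes $\omega_r$}\label{s2}

\subsection{Terminology.} $\,$\vspace{5pt}

\nin $\circ$ Cohomology has coefficients in $\ff_2$ unless others are
shown, and $H^*_\Gamma$ denotes Borel cohomology. We write
$H^*(\zz\times\Gamma)=H^*(\Gamma)[a]$ with $\deg a=1$. A ring homomorphism
defined on $H^*(\Gamma)$ is extended to polynomials by $a\mapsto a$.

\nin $\circ$ $\dz(j)$ is the group $\dz$ on which the generator of $\zz$
acts by $(-1)^j$, and $e$ is the generator of $H^1(\zz;\dz(1))$. The class
$e^j\in H^j(\zz;\dz(j))$ is the Euler class of $j$ copies of the sign
representation. It reduces to $a^j$ modulo $2$. For $j\geq1$ it is the
image of $a^{j-1}$ under the Bockstein homomorphism of
$0\ra\dz(j)\ra\dz(j)\ra\ff_2\ra0$.

\nin $\circ$ An {\it elementary} group is an elementary abelian $2$-group
$E$. The ring $H^*(E)$ is the polynomial ring on the space
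$E^*=H^1(E)$ of characters $E\ra\ff_2$.

\nin $\circ$ We identify $\thom(K_2,K_n)$ with the antipodal sphere
$S^{n-2}$, see \cite[Section~4.2]{BK1}. Composition of cells gives a map
\begin{equation}\label{eq:comp}
\thom(T,K_n)\times\thom(K_2,T)\ra S^{n-2},
\end{equation}
which is $\zz$-equivariant, and invariant under the diagonal action of the
automorphisms of $T$.

\subsection{The space of edges of a Kneser graph.} $\,$\vspace{5pt}

For a finite set $\Omega$ with $|\Omega|\geq2k$, let $U(\Omega,k)$ be the
set of functions $f\in\dr^\Omega$ with at least $k$ positive and at least
$k$ negative values. The group $\zz$ acts on it by $f\mapsto-f$. Let $B$
be the order complex of the poset of pairs $(A,A')$ of disjoint subsets
of $[N]$ with $|A|,|A'|\geq k$. It is a free $\zz$-complex of
dimension~$d$.

\begin{prop}\label{pr:models}
The spaces $\thom(K_2,\KG_{N,k})$, $B$ and $U([N],k)$ are
$(\zz\times\cs_N)$-homotopy equivalent, and they are $(d-1)$-connected.
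\end{prop}
\pr The maps $\eta\mapsto(\bigcup\eta(1),\bigcup\eta(2))$ and
$(A,A')\mapsto\bigl(\binom Ak,\binom{A'}k\bigr)$ are equivariant and
order-preserving, and both composites are $\geq\text{id}$. The pairs
$(A,A')$ form an upper set of faces of the cross-polytope. The space
$U([N],k)$ is the open cone over the union of these open faces, so it
deformation retracts onto $B$. The connectivity is Lov\'asz' theorem
\cite{Lo} on the neighborhood complex, which is homotopy equivalent to
$\thom(K_2,\KG_{N,k})$ by \cite[Section~4.1]{BK1}. \qed\vspace{5pt}

The next fact is a symmetric form of Gale's construction, as used in
\cite{Ba,S2}.

\begin{prop}\label{pr:gale}
Let $|\Omega|=2k+d$, and let $\tau$ be an involution of $\Omega$ with $b$
transpositions and at most two fixed points. Then there is a
$\tau$-invariant subspace $W\subseteq\dr^\Omega$ of dimension $d+1$, with
$W\setminus0\subseteq U(\Omega,k)$, in which the $(-1)$-eigenspace of
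$\tau$ has dimension $b-k+1$.
\end{prop}
\pr Place $\Omega$ at the vertices of a regular polygon so that $\tau$ is
a reflection. The trigonometric polynomials of degree at most $k-1$ form a
subspace of $\dr^\Omega$ of dimension $2k-1$, whose $(-1)$-eigenspace has
dimension $k-1$. Let $W$ be its orthogonal complement. If a non-zero
function has at most $2k-2$ cyclic sign changes, then one of these
polynomials has the same signs on its support. Hence every non-zero
$f\in W$ has at least $2k$ cyclic sign changes. \qed

\subsection{The classes $\omega_r$.} $\,$\vspace{5pt}

Put $M_r=H^d(B/\zz;\dz(r+d))$. For an $\cs_N$-complex $X$, the Borel
construction of the $(\zz\times\cs_N)$-space $X\times B$ fibers over that
of the $\cs_N$-space $X$, with fiber $B/\zz$. As the fiber has dimension
$d$, the Serre spectral sequence has an edge homomorphism
\[
\pi_!:H^{r+d}_{\zz\times\cs_N}(X\times B;\dz(r+d))\ra H^r_{\cs_N}(X;M_r).
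\]
Its kernel is the term $F^{r+1}$ of the Serre filtration.

\begin{df}
We set $\omega_r(X)=\pi_!(e^{r+d})$ and $\omega_r=\omega_r(\text{\rm
point})$.
\end{df}

By naturality $\omega_r(X)$ is the pullback of $\omega_r$. If $X$ is
$(r-1)$-connected, then $H^r(\cs_N;M_r)\ra H^r_{\cs_N}(X;M_r)$ is
injective, so
\begin{equation}\label{eq:conn}
\omega_r(X)=0\iff\omega_r=0.
\end{equation}

\nin{\bf Proof of Theorem~\ref{thm:main}(1). } Suppose that $G$ has a
coloring with $\chi(T)+r-1=r+d+1$ colors. By \eqref{eq:comp} there is a
$\zz$-equivariant, $\cs_N$-invariant map
$\thom(T,G)\times B\ra S^{r+d-1}$. Hence $e^{r+d}$ vanishes on
$\thom(T,G)\times B$, and so $\omega_r(\thom(T,G))=0$. \qed\vspace{5pt}

Together with \eqref{eq:conn} this shows that \eqref{eq:test} holds for a
given $r$ as soon as $\omega_r\neq0$.

\begin{rem}\label{rem:k1}
{\rm For $k=1$ the complex $B$ is a $d$-sphere on which a transposition
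$\tau$ acts as a reflection. Then
$H^*_{\zz\times\langle\tau\rangle}(B)=\ff_2[t,a]/(a^d(a+t))$, where
$a^{r+d}=t^ra^d$. So the reduction of $\omega_r(X)$ modulo $2$ restricts
on $\langle\tau\rangle$ to $\varpi_1^r(X)$.}
\end{rem}

\section{Tools from equivariant topology}

\subsection{The index ideal.} $\,$\vspace{5pt}

For a $(\zz\times\Gamma)$-space $Y$, the Fadell-Husseini index \cite{FH}
is the kernel $J(Y)$ of $H^*(\Gamma)[a]\ra H^*_{\zz\times\Gamma}(Y)$. An
equivariant map $Y\ra Y'$ gives $J(Y')\subseteq J(Y)$. If $\Gamma$ acts
on $\Omega$, we put
\[
I(\Gamma,\Omega,k)=J(U(\Omega,k)),\qquad I=I(\cs_N,[N],k).
\]
Restriction along a homomorphism $\Gamma'\ra\Gamma$ maps
$I(\Gamma,\Omega,k)$ into $I(\Gamma',\Omega,k)$.

\begin{prop}\label{pr:index} $\,$
\begin{enumerate}
\item Let an elementary group $E$ act on $\Omega$. Let
$W\subseteq\dr^\Omega$ be a sum of invariant lines with characters
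$\lambda_1,\dots,\lambda_s$, such that $W\setminus0\subseteq U(\Omega,k)$.
Then every element of $I(E,\Omega,k)$ is divisible by
$\prod_i(a+\lambda_i)$.
\item Let $\zz$ swap the poles of the suspension $\Sigma Y$, and let
$\Gamma$ fix them. Then $J(\Sigma Y)=aJ(Y)$.
\end{enumerate}
\end{prop}
\pr (1) By the Gysin sequence, $J(W\setminus0)$ is generated by the Euler
class $\prod_i(a+\lambda_i)$.

(2) Let $CY$ be the cone on $Y$. Then $J(Y)$ is the image of the
equivariant cohomology of $(CY,Y)$, and $J(\Sigma Y)$ is the image of that
of $(CY,Y)\times(D^1,S^0)$. Now apply the Thom isomorphism. \qed

\subsection{A stable range for triangle-free graphs.} $\,$\vspace{5pt}

For odd cycles whose length tends to infinity, Schultz \cite{S1}
identified the limit of the $\thom$ complexes with a space of equivariant
maps. In the next proposition the graph is fixed instead, and the number
of colors grows.

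\begin{prop}\label{pr:stable}
For every triangle-free graph $T$ there is a constant $C$ such that, for
all $n\geq2$, the adjoint of \eqref{eq:comp},
\[
\rho:\thom(T,K_n)\ra\Map_\zz(\thom(K_2,T),S^{n-2}),
\]
is a $(2n-C)$-connected map.
\end{prop}
\pr We may assume that $n$ is large. Call a map or a space {\it highly
connected} if it is $(2n-C)$-connected, with $C$ depending only on $T$.
We use induction on the size of $V=V(T)$, the case $V=\emptyset$ being
trivial. For $S\subseteq V$ let $F(S)$ and $F'(S)$ be the source and the
target of $\rho$ for the induced subgraph $T[S]$. With the restriction
maps, $F$ and $F'$ are cubical diagrams, and $\rho$ is a map between them.

Suppose first that $T$ is complete bipartite with both parts non-empty.
Then $T$ folds onto an edge, so restriction to this edge is a homotopy
equivalence on $F$ by \cite[Proposition 5.1]{BK1}. It is one on $F'$ too,
since $\thom(K_2,T)$ consists of two contractible components which are
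swapped by $\zz$. For a single edge $\rho$ is a homeomorphism.

Otherwise, since $T$ has no triangle, $V$ cannot be split into two
non-empty, completely joined parts. This has two consequences.

First, $\thom(K_2,T)$ is the union of the subcomplexes $\thom(K_2,T-v)$,
$v\in V$, whose intersections are the complexes $\thom(K_2,T[S])$. Hence
$F'(V)\ra\holim_{S\subsetneq V}F'(S)$ is a weak equivalence.

Second, the independence complex $\Ind(T)$ is connected, so its $n$-fold
join is $(2n-2)$-connected. A simplex of this join is a non-empty set
$S\subseteq V$ together with a cell of $F(S)$; this is the complex
$\thom_{\!+}(T,K_n)$ of \cite{BK2}. Its face poset is thus the Grothendieck
construction of the face posets of the $F(S)$, $S\neq\emptyset$. By
Thomason's theorem \cite{Th}, the join is the homotopy colimit of these
$F(S)$. Since $F(\emptyset)$ is a point, the total homotopy cofiber of the
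cube $F$ is highly connected.

Choose a base point in $F(V)$, and let $Q=\Omega^\infty\Sigma^\infty$.
For a cube of spectra, the total fiber is the $|V|$-fold desuspension of
the total cofiber. So $QF(V)\ra\holim_{S\subsetneq V}QF(S)$ is highly
connected. By \cite{CK}, $\thom(H,K_n)$ is $(n-\Delta-2)$-connected for a
graph $H$ of maximal valency $\Delta$. Thus every $F(S)$ is
$(n-|V|-1)$-connected, and by Freudenthal's theorem $F(S)\ra QF(S)$ is
highly connected. Taking the homotopy limit over $S\subsetneq V$ lowers
the connectivity of a map of diagrams by at most $|V|$. It follows that
$F(V)\ra\holim_{S\subsetneq V}F(S)$ is highly connected.

By induction, $\holim_{S\subsetneq V}F(S)\ra\holim_{S\subsetneq V}F'(S)$
is highly connected as well. Hence so is $\rho:F(V)\ra F'(V)$. \qed

\section{Kneser graphs which are test graphs}

\subsection{A polynomial criterion.} $\,$\vspace{5pt}

\begin{prop}\label{pr:poly}
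If $\omega_r=0$, then $I$ contains a polynomial
\[
P=a^{r+d}+\sum_{i<d}c_ia^i,\qquad c_i\in H^{r+d-i}(\cs_N),
\]
which satisfies $\Sq P=0$ if $r+d$ is even.
\end{prop}
\pr We use coefficients $\dz(r+d)$, and compare the Serre spectral
sequences over $B\cs_N$ with fibers $B/\zz$ and $\dr P^\infty$. The second
one degenerates: it belongs to a product, and the cellular cochain complex
of $\dr P^\infty$ is a direct sum of complexes with one cohomology group
each. Since $B$ is $(d-1)$-connected, the comparison map is an isomorphism
on $E_2^{p,i}$ for $i<d$. It is therefore surjective on $E_\infty^{p,i}$
for $i<d$, and so
\[
F^{r+1}H^{r+d}(\zz\times\cs_N;\dz(r+d))\ra
F^{r+1}H^{r+d}_{\zz\times\cs_N}(B;\dz(r+d))
\]
is surjective. If $\omega_r=0$, then the image of $e^{r+d}$ lies in the
right-hand group. Choose a preimage $y$ in the left-hand group, and let
$P$ be the reduction of $e^{r+d}-y$ modulo $2$. If $r+d$ is even, the
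coefficients are untwisted, so $\Sq P=0$. \qed

\begin{crl}\label{crl:res}
Let $\theta:H^*(\cs_N)\ra\Lambda$ be a homomorphism of commutative rings,
and assume that $\theta(I)\subseteq(\mu)$, where $\mu\in\Lambda[a]$ is
monic of degree $d+1$. Put $u=a^{-1}$. If the coefficient of $u^r$ in
$a^{d+1}/\mu\in\Lambda[[u]]$ is non-zero, then $\omega_r\neq0$.
\end{crl}
\pr Otherwise $\theta(P)/\mu$ is a polynomial in $a$. But the coefficient
of $a^{-1}$ in its Laurent expansion is the given non-zero coefficient,
since $a^i/\mu$ is divisible by $u^2$ for $i<d$. \qed

\subsection{The two moves and their effect on the index.} $\,$\vspace{5pt}

Let $V$ be a non-trivial elementary group, acting on itself by
translation. For $0\neq\lambda\in V^*$, the function
$f_\lambda=(-1)^\lambda$ on $V$ takes each of the values $\pm1$ exactly
$|V|/2$ times, and it spans a line with character $\lambda$. Put
\[\delta_V=\prod_{0\neq\lambda\in V^*}(a+\lambda).\]

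Let $R$ be a commutative $\ff_2[a]$-algebra. Over $\ff_2$, any two
distinct non-zero vectors $\lambda,\lambda'$ are part of a basis. So
$a+\lambda$ is a non-zero-divisor in $R\otimes H^*(V)$, and it remains one
modulo $a+\lambda'$. Dividing out one factor at a time, we obtain:
\begin{equation}\label{eq:div}
\text{an element of $R\otimes H^*(V)$ divisible by all $a+\lambda$,
$\lambda\neq0$, is divisible by $\delta_V$.}
\end{equation}

\begin{prop}\label{pr:steps}
Let an elementary group $E$ act on $\Omega$, where $|\Omega|\geq2k$. Let
$\tilde I$ be the ideal of $H^*(E\times V)[a]$ generated by
$I(E,\Omega,k)$. Then
\begin{enumerate}
\item $I(E\times V,\Omega\sqcup V,k+|V|/2)\subseteq\tilde I+(\delta_V)$;
\item if $|V|\geq2k$, then
$I(E\times V,\Omega\sqcup V,k)\subseteq a\delta_V\tilde I$.
\end{enumerate}
\end{prop}
\pr (1) For $\lambda\neq0$, the space
$Y_\lambda=U(\Omega,k)\times\{\pm f_\lambda\}$ is an invariant subspace of
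$U(\Omega\sqcup V,k+|V|/2)$. It is induced from the subgroup
$\ker(a+\lambda)$ of $\zz\times E\times V$. This subgroup is isomorphic to
$\zz\times E\times\ker\lambda$, and it acts on $U(\Omega,k)$ through its
projection to $\zz\times E$. By the K\"unneth theorem,
$J(Y_\lambda)=\tilde I+(a+\lambda)$. Now apply \eqref{eq:div} with
$R=H^*(E)[a]/I(E,\Omega,k)$.

(2) Let $P$ belong to the left-hand side. The functions $(0,f_\lambda)$
lie in $U(\Omega\sqcup V,k)$, so $P=\delta_VP_1$ by
Proposition~\ref{pr:index}(1) and \eqref{eq:div}. The formula
\[
(f,s)\mapsto\bigl((1-|s|)f-s{\bf1}_\Omega,\ s{\bf1}_V\bigr),
\qquad-1\leq s\leq1,
\]
defines an equivariant map $\Sigma U(\Omega,k)\ra U(\Omega\sqcup V,k)$,
where $V$ acts trivially on the source. Indeed, for $s>0$ the negative
values of $f$ stay negative and all values on $V$ are positive; the case
$s<0$ is symmetric. By Proposition~\ref{pr:index}(2) we get
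$P\in a\tilde I$. Since $\delta_V$ is a non-zero-divisor modulo
$a\tilde I$, it follows that $P_1\in a\tilde I$. \qed\vspace{5pt}

Now let $(k,d)$ be obtained from $(k_0,d_0)$ by the moves of
Definition~\ref{df:adm}. Note that $k-k_0$ and $d-d_0$ are divisible
by~$4$. Write $[N]=\Omega_0\sqcup\Omega_1\sqcup\Omega_2$, where
\[
|\Omega_0|=2k_0+d_0,\qquad|\Omega_1|=2(k-k_0),\qquad|\Omega_2|=d-d_0.
\]
Let an elementary group $H$ act on $\Omega_0$, and let a group
$\langle\sigma\rangle$ of order two act freely on $\Omega_1$. Both fix
all other points. Write $H^*(\langle\sigma\rangle)=\ff_2[v]$.

\begin{prop}\label{pr:moves}
The restriction of $I$ to $H\times\langle\sigma\rangle$ lies in the ideal
generated by $a^{d-d_0}I(H,\Omega_0,k_0)$ and $a^d(a+v)^4$.
\end{prop}
\pr By induction on the number of moves, we construct an elementary group
$E$ acting on $[N]$ and a homomorphism $H\times\langle\sigma\rangle\ra E$
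inducing the given action, such that $I(E,[N],k)$ restricts into the
stated ideal. We start with $E=H$.

For a move $k\mapsto k+q$, replace $E$ by $E\times V$ with $|V|=2q$. Map
$H$ trivially to $V$, and map $\sigma$ to a non-zero element of $V$. Then
$\delta_V$ restricts to $a^{q-1}(a+v)^q$, which is a multiple of
$a^d(a+v)^4$ because $q>d$ and $q\geq4$. Apply
Proposition~\ref{pr:steps}(1).

For a move $d\mapsto d+q$, replace $E$ by $E\times V$ with $|V|=q$, and
map $H\times\langle\sigma\rangle$ trivially to $V$. Then $a\delta_V$
restricts to $a^q$. Apply Proposition~\ref{pr:steps}(2). \qed

\subsection{Non-vanishing of the classes $\omega_r$.} $\,$\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:main}(2). } It suffices to show that
$\omega_r\neq0$. Let $(k,d)$ be obtained from the basic pair $(k_0,d_0)$.
We keep the notation of Proposition~\ref{pr:moves}.

\vspace{3pt}\nin{\it Case 1: $d_0\neq3$.} We find $H$ and a homomorphism
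$\theta:H^*(H)\ra\ff_2$ which maps $I(H,\Omega_0,k_0)$ into
$(a^{d_0}(a+1))$.

If $d_0\leq2$, let $H$ be generated by an involution with $k_0$
transpositions, and send the generator of $H^*(H)$ to $1$.
Propositions~\ref{pr:gale} and~\ref{pr:index}(1) give the claim.

For a basic pair of type (b) or (c) we have $2k_0\leq2q\leq|\Omega_0|$.
Let $H=V$ have order $2q$, act regularly on $2q$ points of $\Omega_0$, and
fix the rest. Let $\theta$ be non-zero on $V^*$. The functions
$f_\lambda$, extended by zero, lie in $U(\Omega_0,k_0)$. Hence
$I(H,\Omega_0,k_0)\subseteq(\delta_V)$, and
$\theta(\delta_V)=a^{q-1}(a+1)^q$. This settles type (b). In type (c), the
function which is $1$ on the large orbit and $-1$ on the other $q$ points
lies in $U(\Omega_0,k_0)$ too, and it supplies the missing factor $a$.

Put $\theta(v)=1$. By Proposition~\ref{pr:moves}, $I$ is mapped into
$(a^d(a+1))$. All coefficients of $1/(1+u)$ are non-zero, so
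Corollary~\ref{crl:res} applies for every $r$.

\vspace{3pt}In the two remaining cases $d_0=3$. Write $|\Omega_0|=4m+j$
with $j\in\{1,3\}$, and split $\Omega_0$ into $m$ quadruples and $j$
further points. Then $k_0\leq2m$ and $k_0\leq2m-2+j$.

\vspace{3pt}\nin{\it Case 2: $d_0=3$ and $r\not\equiv1\pmod4$.} Let $H$ be
the Klein four-group, acting regularly on each quadruple. For
$\lambda\neq0$, the function which is $f_\lambda$ on each quadruple and
zero elsewhere lies in $U(\Omega_0,k_0)$. So does the invariant function
which is $-1$ on $\lceil m/2\rceil$ quadruples and $1$ elsewhere. Hence
$I(H,\Omega_0,k_0)\subseteq(a\delta_H)$.

Let $\Lambda=\ff_2[\epsilon]/(\epsilon^2)$. Let $\theta$ send a basis of
$H^1(H)$ to $1$ and $\epsilon$, and put $\theta(v)=1$. With $z=a^2+a$ we
have $\theta(a\delta_H)=z(z+\epsilon)$, which divides
$z^3=z(z+\epsilon)^2$. Therefore $\mu=a^{d-3}z(z+\epsilon)$ divides
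$a^d(a+1)^4$, and Proposition~\ref{pr:moves} shows that $I$ is mapped into
$(\mu)$. The coefficient of $u^r$ in
\[
a^{d+1}/\mu=(1+u)^{-2}+\epsilon u^2(1+u)^{-3}
\]
is $(r+1)+\binom r2\epsilon$. It is non-zero for $r\not\equiv1\pmod4$.

\vspace{3pt}\nin{\it Case 3: $d_0=3$ and $r\equiv1\pmod4$.} Assume that
$\omega_r=0$, and take $P$ from Proposition~\ref{pr:poly}. Since
$d\equiv3\pmod4$, we have $\Sq P=0$. Let
$H=\langle\tau_1,\tau_2\rangle$, where $\tau_1$ and $\tau_2$ act on each
quadruple as $(1\,2)$ and $(3\,4)$. Write $H^*(H)=\ff_2[t_1,t_2]$ in the
dual basis.

Let $\tau$ be an involution of $\Omega_0$ which agrees with $\tau_1\tau_2$
on the quadruples and has exactly one fixed point. In the space $W$ of
Proposition~\ref{pr:gale}, the $\tau$-invariant functions form a plane, on
which $H$ acts trivially. Hence $I(H,\Omega_0,k_0)\subseteq(a^2)$. By
Proposition~\ref{pr:moves}, the restriction of $P$ to
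$H\times\langle\sigma\rangle$ is divisible by $a^{d-1}$. So it equals
\[
a^{r+d}+c\,a^{d-1},
\]
where $c\in\ff_2[t_1,t_2,v]$ is homogeneous of degree $r+1\equiv2\pmod4$.
Both exponents of $a$ are even, so $\Sq c=0$.

The involution $\tau_1\tau_2\sigma$ has $b=2m+k-k_0\geq k$ transpositions,
so it negates some function in $U([N],k)$. By
Proposition~\ref{pr:index}(1), the restriction of $P$ to it vanishes at
$a=t$, where $t$ generates its cohomology. This means that $c(1,1,1)=1$.

On the other hand, $H\times\langle\sigma\rangle$ maps into the subgroup
$\dz_2^b$ of $\cs_N$ generated by these $b$ transpositions, and the
normalizer of that subgroup permutes them arbitrarily. So $c$ is a
symmetric polynomial in $b$ variables, evaluated at $m$ copies of $t_1$,
$m$ copies of $t_2$, and $k-k_0$ copies of $v$. As $4$ divides $k-k_0$, it
follows that $c$ is a polynomial in $s_1=t_1+t_2$, $s_2=t_1t_2$ and $v^4$.
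We have
\[
\Sq(s_1^is_2^lv^{4p})=(i+l)\,s_1^{i+1}s_2^lv^{4p},
\]
so $i+l$ is even in every monomial of $c$. A monomial with $i=0$ would
then have degree divisible by $4$. Thus $s_1$ divides $c$, and
$c(1,1,1)=0$. This is a contradiction. \qed\vspace{5pt}

\nin{\bf Proof of Corollary~\ref{crl:main}. } Case (2) says that
$d\leq3$. In case (1), start from $(k,d\bmod4)$ and add $4$ to $d$
repeatedly.

In case (3) we may assume that $k\geq3$. Let $q$ be the least power of two
with $q\geq k$. Then $2q$ divides $N$, and the pair $(k,2q-2k)$ is basic
of type (b). Add $2q$ to its second entry repeatedly.

In case (4) we may assume that $d\geq4$. Write $N=2ql+\nu$ with
$0\leq\nu\leq d$; then $l\geq1$. The pair $(k-(l-1)q,d)$ is basic of type
(b). Add $q$ to its first entry repeatedly. \qed\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:large}. } Let $q$ be the least power of
two with $q\geq2k$. Then $d\geq4k>q$ and $r\geq q^2/2$. Write $d=d_0+lq$
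with $0\leq d_0<q$ and $l\geq1$.

Start with an involution of a set of size $2k+d_0$ which has at most one
fixed point. By Propositions~\ref{pr:gale} and~\ref{pr:index}(1), its
index ideal lies in $(a^{d_0+1-c}(a+t)^c)$, where
$c=\lfloor d_0/2\rfloor+1\leq q/2$. Apply Proposition~\ref{pr:steps}(2)
$l$ times, with groups $V_1,\dots,V_l$ of order $q$. Let $\theta$ be the
homomorphism to $\ff_q[t]$ which fixes $t$, maps $V_1^*$ isomorphically
onto the additive group $\ff_q$, and annihilates the other $V_i^*$. Then
$\theta(a\delta_{V_1})=a^q+a$. So $I$ is mapped into $(\mu)$, where $\mu$
is monic of degree $d+1$ and
\[
\frac{a^{d+1}}\mu=\frac1{(1+tu)^c(1+u^{q-1})}
=\frac{(1+tu)^{q/2-c}}{(1+(tu)^{q/2})(1+u^{q-1})}.
\]
Choose $0\leq s<q/2$ with $s\equiv-r\pmod{q/2}$. Then $i=r-s(q-1)$ is a
non-negative multiple of $q/2$, and $t^iu^r$ occurs in this series with
coefficient~$1$. By Corollary~\ref{crl:res}, $\omega_r\neq0$. \qed

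\section{Kneser graphs which are not test graphs}

\subsection{Vanishing of the classes $\omega_r$.} $\,$\vspace{5pt}

We use a theorem of Gunawardena, Lannes and Zarati \cite{GLZ}. It says
that restriction identifies $H^*(\cs_j)$ with the ring of all families of
classes $x_E\in H^*(E)$, indexed by the elementary subgroups $E$ of
$\cs_j$, which are compatible with inclusions and conjugations.

\begin{prop}\label{pr:vanish}
Assume \eqref{eq:bad}, and let $L\geq q$ be a power of two. Then $I$
contains a homogeneous polynomial $a^L+\sum_{i\leq q/2}c_ia^i$, and
$\omega_{L+1-d}=0$.
\end{prop}
\pr Put $A=a^{L/q}$. Let $O$ be an orbit of an elementary group $E$, and
put $e_O=\prod(a+\lambda)$, where $\lambda$ runs over the $|O|$ characters
of $E$ which vanish on the stabilizer of $O$. These characters form a
vector space, so only powers $a^{2^i}$ occur in $e_O$. By repeated
squaring, the same holds for the remainder $\epsilon_O$ of $A^{|O|}$ upon
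division by $e_O$. Consequently
\begin{equation}\label{eq:deg}
\deg_a\epsilon_O\leq|O|/2.
\end{equation}
The polynomial $g_O=A^{|O|}+\epsilon_O$ is homogeneous and divisible by
$e_O$.

Under a subgroup of $E$, the orbit $O$ splits into $2^s$ orbits $O'$ with
the same stabilizer, and $e_O$ restricts to $e_{O'}^{2^s}$. By uniqueness
of the remainder, $g_O$ restricts to $g_{O'}^{2^s}$. Hence the products
$\prod_Og_O/e_O$, taken over the orbits of $E\subseteq\cs_j$ on $[j]$, form
a compatible family. They define a class $\varphi_j\in H^*(\cs_j)[a]$.

Let $e_j\in H^*(\cs_j)[a]$ be the Euler class modulo $2$ of $\dr^j$, on
which $\zz$ acts by $-1$. It restricts to $\prod_Oe_O$. For
$0\leq j\leq N$, let $P_j\in H^*(\cs_N)[a]$ be the transfer of
$\varphi_je_j$ from $\cs_j\times\cs_{N-j}$; in particular $P_0=1$. If
$j>d$, then no function in $U([N],k)$ vanishes identically on $[j]$. So
$e_j\in I(\cs_j\times\cs_{N-j},[N],k)$, and naturality of the transfer
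gives
\begin{equation}\label{eq:Pj}
P_j\in I\qquad\text{for }j>d.
\end{equation}

Let $E\subseteq\cs_N$ be elementary. Transfers from proper subgroups of an
elementary group vanish. By the double coset formula, $P_j$ therefore
restricts to $\sum_Y\prod_{O\subseteq Y}g_O$, where $Y$ runs over the
$E$-invariant $j$-subsets of $[N]$. Since every $|O|$ is a power of two,
we get on $E$, with an indeterminate $y$,
\[
\sum_{j=0}^NP_j\,y^j(1+yA)^{N-j}
=\prod_O\bigl((1+yA)^{|O|}+y^{|O|}g_O\bigr)
=\prod_O\bigl(1+y^{|O|}\epsilon_O\bigr).
\]
Compare the coefficients of $y^q$. By \eqref{eq:deg}, the polynomial
\[
\sum_{j=0}^q\binom{N-j}{q-j}A^{q-j}P_j
\]
has degree at most $q/2$ in $a$ on every $E$, and hence in
$H^*(\cs_N)[a]$.

By \eqref{eq:bad}, $(N\bmod2q)=q+\nu$ with $d\leq\nu<q$. Lucas' theorem
shows that $\binom Nq$ is odd, so the term $j=0$ is $a^L$. For
$1\leq j\leq d$ we have $((N-j)\bmod q)=\nu-j<q-j<q$, so
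$\binom{N-j}{q-j}$ is even. The remaining terms lie in $I$ by
\eqref{eq:Pj}. This proves the first statement.

Let $r=L+1-d$, and let $X$ be the $(r+1)$-fold join of the discrete set
$\cs_N$. It is a free, $(r-1)$-connected $\cs_N$-complex of dimension $r$.
The coefficients $c_i$ have degree at least $L-q/2\geq r+1$, so they
vanish on $X/\cs_N$. Hence $a^L$ vanishes on $X\times B$, and so does its
Bockstein $e^{L+1}=e^{r+d}$. Thus $\omega_r(X)=0$, and \eqref{eq:conn}
gives $\omega_r=0$. \qed

\subsection{Realization by graphs.} $\,$\vspace{5pt}

For triangle-free Kneser graphs and large $r$, the class $\omega_r$ is the
only obstruction. The last step of the next proof is the construction
which Schultz used for vertex-critical graphs in \cite{S2}.

\begin{prop}\label{pr:real}
Let $T=\KG_{N,k}$ with $2k<N<3k$, and let $r$ be sufficiently large. Then
\eqref{eq:test} holds for all $G$ with $(r-1)$-connected $\thom(T,G)$ if
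and only if $\omega_r\neq0$.
\end{prop}
\pr One direction was proved in Section~\ref{s2}. Assume that
$\omega_r=0$. Put $n=r+d+1=\chi(T)+r-1$, and let $X$ again be the
$(r+1)$-fold join of $\cs_N$. The complex $(X\times B)/(\zz\times\cs_N)$
has dimension $r+d$, and in this top degree $\pi_!$ is an isomorphism. So
the Euler class $e^{r+d}$ vanishes on it. In this dimension the Euler
class is the only obstruction to a section of the associated sphere
bundle. We obtain a $\zz$-equivariant, $\cs_N$-invariant map
$X\times B\ra S^{n-2}$, and hence an $\cs_N$-map
\[X\ra\Map_\zz(\thom(K_2,T),S^{n-2}).\]
The graph $T$ is triangle-free, and $2n-C\geq r$ for large $r$. Since $X$
is free of dimension $r$, Proposition~\ref{pr:stable} lets us lift this
map, up to homotopy, to an $\cs_N$-map $X\ra\thom(T,K_n)$.

Let $X'$ be a high barycentric subdivision of $X$, and let $D$ be its
$1$-skeleton with a loop added at each vertex. Put
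$G=(T\times D)/\cs_N$, using the direct product of graphs and the diagonal
action. By equivariant simplicial approximation there is an equivariant
assignment $x\mapsto\eta_x$ of cells of $\thom(T,K_n)$ to the vertices of
$X'$, such that adjacent vertices receive comparable cells. Then
$(w,x)\mapsto\min\eta_x(w)$ is an invariant proper coloring of
$T\times D$. So $G$ has no loops, and $\chi(G)\leq n$.

We now quote two results, both valid once the subdivision is fine enough
in terms of the connected graph $T$. By Dochtermann and Schultz
\cite[Section 1.2]{DS},
\[\thom(T,G)\simeq\thom(T,T)\times_{\cs_N}\thom(T,D),\]
and by Dochtermann \cite{Do}, $\thom(T,D)\simeq X$. For $N>2k$ every
endomorphism of $T$ is an automorphism, and the automorphism group is
$\cs_N$, see \cite[Chapter~7]{GR}. Two automorphisms cannot differ in
exactly one vertex, so $\thom(T,T)$ is the discrete set $\cs_N$. Thus
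$\thom(T,G)\simeq X$ is $(r-1)$-connected, while $\chi(G)<\chi(T)+r$.
\qed\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:neg}. } The inequalities $0<d<k$ say
that $2k<N<3k$. Put $r=L+1-d$. Then $\omega_r=0$ by
Proposition~\ref{pr:vanish}. For large $L$, Proposition~\ref{pr:real}
gives a graph $G$ with $(L-d)$-connected $\thom(T,G)$ and
$\chi(G)\leq\chi(T)+r-1=L+2$. \qed

\section{Notes on the remaining cases}\label{s6}

We close with what is left open.
\begin{itemize}
\item Some pairs $(k,d)$ are neither admissible nor covered by
\eqref{eq:bad}. The smallest corresponding graph is $\KG_{10,3}$. The
least chromatic number of a Kneser graph which is not a test graph is $6$,
$7$ or $8$, and we do not know which. \vskip5pt

\item Proposition~\ref{pr:vanish} also applies to graphs with triangles,
such as $\KG_{14,4}$, while Proposition~\ref{pr:real} does not. We do not
know whether these are test graphs. \vskip5pt

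\item For $k\geq3$, we do not know whether the restriction on $r$ in
Theorem~\ref{thm:large} can be dropped once $N$ is large enough.
\end{itemize}

\end{document}
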